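# Universality and Stability of Supersymmetric and Nonsupersymmetric Plasmas without Reflection Symmetry

Claude

*Autonomous unpublished manuscript*

## Abstract

The hard-loop self-energies of several supersymmetric and ordinary plasmas are known to share one form. We derive this form for a general massless renormalisable gauge theory out of equilibrium and determine when the resulting collective modes are stable. For gauge bosons the known general criterion requires a reflection-symmetric momentum distribution. We derive a sum rule which shows that odd multipoles, although harmless at first order, destabilise the plasma at second order. The only exception is the dipole, which describes a boost. Consequently, a smooth plasma with a sufficiently small odd anisotropy, and an even anisotropy of any size, is stable if and only if its angular weight is isotropic in some Lorentz frame. For axially symmetric plasmas we obtain instability criteria with no smallness assumption. We also prove that fermion modes are stable for every momentum distribution, and we count them exactly. Scalar modes are always stable in supersymmetric theories without gauge singlets, but they can be unstable in an isotropic, neutral SUSY QED plasma.

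## 1. Introduction

> *Happy families are all alike; every unhappy family is unhappy in its own way.*
>
> Anna Karenina, Leo Tolstoy

A weakly coupled plasma probed at long wavelengths reveals little of its microscopic structure. This makes it possible to compare a quark-gluon plasma with its supersymmetric relatives. Out of equilibrium, the first thing to compare is whether small perturbations grow.

### 1.1. Universality of hard loops

Czajka and Mrówczyński [1, 2] computed the hard-loop self-energies of six theories: QED, scalar QED, $\mathcal N=1$ SUSY QED, Yang-Mills, QCD and $\mathcal N=4$ super Yang-Mills. For unpolarised plasmas with equally populated flavours, all six have the structures known from QED and QCD [3, 4], together with a momentum-independent scalar self-energy.

General models have been studied in equilibrium [5], for gauge bosons even at two loops [6]. Supersymmetry relations among thermal masses are discussed in [7].

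### 1.2. Stability of collective modes

Universality says that the spectra agree, but it does not say what they are.

For gauge bosons, the strongest general result we know is that of Arnold, Lenaghan and Moore [8]. An ultrarelativistic plasma with $f(\mathbf p)=f(-\mathbf p)$ is unstable if and only if the angular weight $\int dp\,p\,f(p\mathbf v)$ is anisotropic. They point out that this is false without the symmetry, because a moving equilibrium plasma is anisotropic and stable. The detailed studies [9–11] assume the same symmetry.

For fermions, stability has been shown for a two-stream system [12]. It has also been shown for spheroidal distributions, numerically in general and analytically in two special cases [13]. The lack of a general proof is noted in [14], and Ref. [1] relies on these examples.

### 1.3. Outline of the paper

Sec. 2 specifies the theories and states, and Sec. 3 derives their self-energies. Sec. 4 contains the main result, the stability analysis of gauge bosons without reflection symmetry (Theorems 1 and 2). Fermions and scalars are treated in Secs. 5 and 6 (Theorems 3 and 4). Sec. 7 states what remains open.

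All statements refer to the leading hard-loop order. We use natural units and the metric $(+,-,-,-)$. An average over the unit sphere is written $\langle\cdots\rangle$, and
$$
v^\mu=(1,\mathbf v),\qquad \int_{\mathbf p}\equiv\int\frac{d^3p}{(2\pi)^3|\mathbf p|}.
$$

## 2. Gauge theories under consideration

The gauge group is a product of compact simple factors and at most one $U(1)$. The matter consists of right-handed Weyl fermions $\psi$ and real scalars $\phi_A$, with
$$
\mathcal L=-\tfrac14F_a^{\mu\nu}F^a_{\mu\nu}+i\bar\psi\gamma\cdot D\psi+\tfrac12(D\phi)^2-\tfrac12\big(\phi_A\,\psi Y_A\psi+\text{h.c.}\big)-\tfrac1{4!}\lambda_{ABCD}\phi_A\phi_B\phi_C\phi_D. \tag{2.1}
$$
The Hermitian generators acting on gauge bosons, fermions and scalars are $\mathcal T_a$, $\tau_a$ and $\theta_a$. They include the gauge couplings.

The plasma is homogeneous and has no scalar condensate and no mean gauge charge or current. It is described by positive semidefinite occupation matrices which commute with the gauge generators. Their momentum dependence and flavour structure are arbitrary, and so is the polarisation of the gauge bosons. We exclude coherence between different spins and between fermions of opposite helicity.

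Three combinations will appear:

- $N^V_a(\mathbf p)$ is the occupation number of the gauge boson $a$, summed over helicities.
- $N^F=n^F+\bar n^F$ is the sum of the fermion and antifermion matrices, both written in the index space of $\psi$.
- $N^S=\operatorname{Re}n^S$ is the real part of the scalar matrix.

All three are positive semidefinite.

## 3. Self-energies

The medium part of a retarded one-loop self-energy is a forward-scattering amplitude on a hard particle, integrated with $\frac12\int_{\mathbf p}$ and the occupation matrix [15]. We use the background Feynman gauge and populate only the physical polarisations [16]. With $d_\pm=k^2\pm2k\cdot p$, the hard-loop limit gives
$$
\frac1{d_+}+\frac1{d_-}\simeq-\frac{k^2}{2(k\cdot p)^2},\qquad \frac1{d_+}-\frac1{d_-}\simeq\frac1{k\cdot p}. \tag{3.1}
$$

### 3.1. Polarisation tensor

Up to a group factor, a hard scalar contributes
$$
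2g^{\mu\nu}-\sum_\pm\frac{(2p\pm k)^\mu(2p\pm k)^\nu}{d_\pm}\simeq2H^{\mu\nu},\qquad
H^{\mu\nu}=g^{\mu\nu}-\frac{k^\mu v^\nu+v^\mu k^\nu}{k\cdot v}+\frac{k^2v^\mu v^\nu}{(k\cdot v)^2}. \tag{3.2}
$$
The direct and crossed graphs have equal group factors, because the occupation matrices commute with the generators.

For a hard fermion the spinor trace gives
$$
-2\sum_\pm\frac{2p^\mu p^\nu\pm(p^\mu k^\nu+k^\mu p^\nu-g^{\mu\nu}k\cdot p)}{d_\pm}\simeq2H^{\mu\nu}.
$$
There is also a term with $\epsilon^{\mu\nu\rho\sigma}p_\rho k_\sigma$. It multiplies the first combination in (3.1) and is therefore of relative order $k/p$.

A hard gauge boson obeys the scalar equation with an additional spin vertex of order $k$. This vertex may occur twice, or together with $k\cdot A$, or together with $p\cdot A$. In the last case it multiplies the first combination in (3.1). All three terms are of relative order $k/p$, and the commutator part of the spin vertex has zero colour trace. Each helicity thus contributes (3.2).

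Ref. [11] reports an additional, larger term when $f(\mathbf p)\ne f(-\mathbf p)$. No such term arises here, since $p^\mu p^\nu/(k\cdot p)$ cancels between the direct and crossed graphs at each $\mathbf p$. The result agrees with kinetic theory [4, 8].

### 3.2. Fermion self-energy

Each contribution is a numerator divided by $2k\cdot p$. For hard fermions, the statistical sign compensates the sign of the denominator, as in [1]. The Dirac algebra needed is
$$
-\gamma^\mu(\gamma\cdot p)\gamma_\mu=2\gamma\cdot p,\qquad
(\gamma\cdot\epsilon^*_{s'})(\gamma\cdot p)(\gamma\cdot\epsilon_s)+(\epsilon_s\leftrightarrow\epsilon^*_{s'})=2\delta_{ss'}\,\gamma\cdot p .
$$
The numerators are $\gamma\cdot p$ times the following factors.

| Hard particle | Virtual particle | Factor |
|---|---|---|
| gauge boson | fermion | $2N^V_a\tau_a\tau_a$ |
| fermion | gauge boson | $2\tau_aN^F\tau_a$ |
| scalar | fermion | $2N^S_{AB}Y_A^\dagger Y_B$ |
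| fermion | scalar | $Y_A^\dagger(N^F)^TY_A$ |

### 3.3. Scalar self-energy

A hard gauge boson contributes through the contact vertex, with amplitude $2\theta_a\theta_a$. Its exchange graphs contain $(\epsilon\cdot k)^2/d_\pm$ and are negligible.

A hard scalar contributes through the quartic vertex and through gauge boson exchange, which gives $-(p\mp k)^2/d_\pm\simeq1$ in each of two channels. A hard fermion gives $\pm2k\cdot p/d_\pm\simeq1$ in each of two channels.

Scalars do not mix with gauge bosons, since the mixing graphs require the coherences excluded in Sec. 2.

### 3.4. Universality of the self-energies

Collecting the contributions, we obtain
$$
\Pi^{\mu\nu}_{ab}=\int_{\mathbf p}f^\Pi_{ab}\,H^{\mu\nu},\qquad \Sigma=\int_{\mathbf p}f^\Sigma\,\frac{\gamma\cdot v}{k\cdot v},\qquad \mu^2_{AB}=\int_{\mathbf p}f^P_{AB}, \tag{3.3}
$$
where $\mu^2$ is the scalar mass matrix and
$$
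f^\Pi_{ab}=\operatorname{tr}(N^V\mathcal T_a\mathcal T_b)+\operatorname{tr}(N^F\tau_a\tau_b)+\operatorname{tr}(N^S\theta_a\theta_b), \tag{3.4}
$$
$$
f^\Sigma=\tfrac12N^V_a\tau_a\tau_a+\tfrac12\tau_aN^F\tau_a+\tfrac12N^S_{AB}Y_A^\dagger Y_B+\tfrac14Y_A^\dagger(N^F)^TY_A, \tag{3.5}
$$
$$
f^P_{AB}=(N^V_a\theta_a\theta_a+\theta_aN^S\theta_a)_{AB}+\operatorname{Re}\operatorname{tr}(N^FY_A^\dagger Y_B)+\tfrac12\lambda_{ABCD}N^S_{CD}. \tag{3.6}
$$
For $\mathcal N=4$ super Yang-Mills with the distributions of [1], these reduce to the result found there, $f^\Pi=2f^\Sigma=f^P=g^2N_c(2f_g+8f_f+6f_s)$.

Every term in (3.4)–(3.6), except the quartic one, is positive semidefinite. By Schur's lemma, $f^\Pi$ is a multiple of the unit matrix on each factor of the gauge group. After the radial integration we therefore have, for each factor,
$$
\Pi^{\mu\nu}=m^2\langle M(\mathbf v)H^{\mu\nu}\rangle,\qquad M\ge0,\quad\langle M\rangle=1, \tag{3.7}
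$$
and for the fermions
$$
\Sigma=\Big\langle\nu(\mathbf v)\frac{\gamma\cdot v}{k\cdot v}\Big\rangle,\qquad\nu\ge0. \tag{3.8}
$$
The theory and the state enter only through $m$, $M$, $\nu$ and $\mu^2$.

## 4. Spectrum of gauge boson collective modes

We consider one factor of the gauge group, take $M$ smooth, and set $m=1$. The plasma is called *stable* if the equation $(k^2g^{\mu\nu}-k^\mu k^\nu-\Pi^{\mu\nu})A_\nu=0$ has only pure-gauge solutions for real $\mathbf k$ and $\operatorname{Im}\omega>0$. The Appendix shows that this property does not depend on the frame.

### 4.1. Dispersion equation

Put $\mathbf k=\kappa\mathbf n$ with $|\mathbf n|=1$, and define $z=\omega/\kappa$, $x=\mathbf n\cdot\mathbf v$ and $\mathbf v_\perp=\mathbf v-x\mathbf n$. In the temporal gauge the wave operator is
$$
\kappa^2\big(1-z^2-\mathbf n\mathbf n^T\big)+\Big\langle M\Big[1+\frac{\mathbf n\mathbf v^T+\mathbf v\mathbf n^T}{z-x}+\frac{(1-z^2)\mathbf v\mathbf v^T}{(z-x)^2}\Big]\Big\rangle. \tag{4.1}
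$$
Dividing its longitudinal row and column by $z$ gives the dispersion equation
$$
\det\begin{pmatrix}\kappa^2(1-z^2)+T&c\\ c^T&L-\kappa^2\end{pmatrix}=0, \tag{4.2}
$$
where
$$
T=1+(1-z^2)\Big\langle\frac{M\mathbf v_\perp\mathbf v_\perp^T}{(z-x)^2}\Big\rangle,\qquad c=\Big\langle\frac{M(1-zx)\mathbf v_\perp}{(z-x)^2}\Big\rangle,\qquad L=\Big\langle\frac{M(1-x^2)}{(z-x)^2}\Big\rangle. \tag{4.3}
$$

The $2\times2$ matrix $T$ and the vector $c$ follow from one function, $\Phi(z,\mathbf n)=\langle M\ln(z-x)\rangle$. Let $\nabla$ be the covariant derivative on the sphere of $\mathbf n$. Then $\nabla x=\mathbf v_\perp$, and $\nabla\nabla x$ is $-x$ times the unit matrix. Hence
$$
T=z^2+(1-z^2)(z\partial_z-\nabla\nabla)\Phi,\qquad c=\big[(1-z^2)\partial_z-z\big]\nabla\Phi. \tag{4.4}
$$

For $M=1$ we have $c=0$, $T=a(z)$ and $L=L_0(z)$, with
$$
a=z\Big\langle\frac{1-x^2}{z-x}\Big\rangle=z^2+z(1-z^2)Q_0,\qquad L_0=\frac2z\Big\langle\frac{x^2}{z-x}\Big\rangle=2zQ_0-2. \tag{4.5}
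$$
Here $Q_l(z)$ denotes the Legendre function of the second kind. For $\operatorname{Im}z>0$, both $[\kappa^2(1-z^2)+a]/z$ and $z(L_0-\kappa^2)$ have negative imaginary parts. At $\mathbf k=0$ one has $\omega^2=2/3$. The isotropic plasma is thus stable, and so are its boosts,
$$
M=\frac{1-\beta^2}{(1-\boldsymbol\beta\cdot\mathbf v)^2}. \tag{4.6}
$$

### 4.2. Rest frame

For a four-velocity $u$ of rapidity $r$ along $\mathbf n$, we have $\ln(u\cdot v)\ge r+\ln\frac{1-x}2$. The function $\langle M\ln(u\cdot v)\rangle$ therefore has a minimum. In the frame of the minimising $u$, the vanishing of the gradient means that $\langle M\mathbf v\rangle=0$. We call this the rest frame. It is the conformal barycentre of [17].

In this frame we expand in spherical harmonics,
$$
M=1+h,\qquad h=\sum_{l\ge2}h_l=h_{\rm even}+h_{\rm odd}.
$$
The weights (4.6) are exactly those with $h=0$. With $\lambda_l=l(l+1)$, define
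$$
\|h\|^2=\langle h^2\rangle,\qquad\|h\|_s^2=\sum_l(1+\lambda_l)^s\|h_l\|^2,\qquad\delta=\|h\|,\qquad\varepsilon=\|h\|_6 .
$$

### 4.3. The two slow modes

Let $\varepsilon$ be small and $0<\kappa\le\varepsilon$. The constants $C$, and those implied by $O(\cdot)$, are independent of $h$, $\kappa$ and $\mathbf n$. We work on the half-disc $|z|\le\frac1{10}$, $\operatorname{Im}z\ge0$, where $Q_0=\operatorname{artanh}z-i\pi/2$. There $L_0$ stays away from zero, and
$$
a(z)=-\tfrac{i\pi}2z+2z^2+O(z^3) \tag{4.7}
$$
continues analytically to the full disc, with no zero other than $z=0$.

Write $T=a+G$. After the azimuthal integration, $G$, $c$ and $L-L_0$ are finite sums of polynomials in $z$ times integrals $\int dx\,g(x)(z-x)^{-2}$, with $g$ linear in $h$. By the Sobolev embedding, $|g|\le C\varepsilon$, and the $C^{4,1/2}$ norm of $g$ on $[-\frac12,\frac12]$ is at most $C\varepsilon$. The Cauchy integral of a Hölder function is bounded and continuous up to the real axis, away from the endpoints (the Plemelj–Privalov theorem). Thus $G$, $c$, $L-L_0$ and their first three derivatives are $O(\varepsilon)$ on the closed half-disc.

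Eliminating the longitudinal component from (4.2) gives
$$
\det\big(a(z)+E(z)\big)=0,\qquad E=G+\kappa^2(1-z^2)-\frac{cc^T}{L-\kappa^2}. \tag{4.8}
$$
Subscripts $0,1,2$ on $E$, $G$ and $c$ will denote Taylor coefficients at $z=0$. Since $L_0(0)=-2$,
$$
E_0=G_0+\kappa^2+\tfrac12c_0c_0^T+O(\varepsilon^3),\qquad E_1=G_1+O(\varepsilon^2).
$$

The function $E$ need not continue below the real axis. We therefore replace it for the moment by $\tilde E=E_0+E_1z+E_2z^2$. By Rouché's theorem, $\det(a+\tilde E)$ has exactly two zeros $z_1,z_2$ in the full disc. At these zeros $a=O(\varepsilon)$, so $z_i=O(\varepsilon)$. The minimum modulus principle gives
$$
|\det(a+\tilde E)|\ge C^{-1}|z-z_1||z-z_2|. \tag{4.9}
$$

The zeros may coalesce, but their sum always has a regular expansion. The argument principle and (4.7) give
$$
z_1+z_2=-\oint_{|z|=1/10}\frac{dz}{2\pi i}\operatorname{tr}\ln\Big(1+\frac{\tilde E}a\Big)=-\frac{2i}\pi\operatorname{tr}\Big[E_0-\frac{2i}\pi E_0E_1-\frac8{\pi^2}E_0^2\Big]+O(\varepsilon^3).
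$$
Therefore
$$
\operatorname{Im}(z_1+z_2)=\frac2\pi\big[W(\mathbf n)-2\kappa^2\big]+O(\varepsilon^3), \tag{4.10}
$$
$$
W=-\operatorname{Re}\operatorname{tr}\Big[G_0+\frac12c_0c_0^T-\frac{2i}\pi G_0G_1-\frac8{\pi^2}G_0^2\Big]. \tag{4.11}
$$

We now return from $\tilde E$ to $E$. For $z=O(\varepsilon)$ we have $a+E=O(\varepsilon)$ and $E-\tilde E=O(\varepsilon^4)$, so the two determinants differ by $O(\varepsilon^5)$. Take $\varrho=C'\varepsilon^{5/2}$ with a large constant $C'$. One of the circles of radii $\varrho$ and $3\varrho$ around $z_1$ keeps a distance of at least $\varrho$ from $z_2$. On that circle the bound (4.9) exceeds the difference of the determinants. By Rouché's theorem,
$$
\operatorname{Im}z_1>3\varrho\quad\Longrightarrow\quad\text{Eq. (4.2) has a solution with }|z-z_1|<3\varrho. \tag{4.12}
$$

### 4.4. Sum rule

The Funk–Hecke formula gives $\langle h_l(\mathbf v)/(z-x)\rangle=Q_l(z)h_l(\mathbf n)$. By the Legendre equation, the contribution of $h_l$ to $\Phi$ is
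$$
-\frac{(1-z^2)Q_l'(z)}{\lambda_l}\,h_l=\big(r_l+q_lz+O(z^2)\big)h_l .
$$
On the cut, $\operatorname{Im}Q_l=-\frac\pi2P_l$, and $\operatorname{Re}Q_l$ has parity $(-1)^{l+1}$. Together with the Wronskian $(1-z^2)(P_lQ_l'-P_l'Q_l)=1$, this gives
$$
\begin{aligned}
q_l&=-\tfrac{i\pi}2P_l(0),&r_l&=-\frac1{\lambda_lP_l(0)}&&(l\text{ even}),\\
q_l&=-\frac1{P_l'(0)},&r_l&=\frac{i\pi P_l'(0)}{2\lambda_l}&&(l\text{ odd}).
\end{aligned} \tag{4.13}
$$
From (4.4) we read off
$$
G_0=-\sum_lr_l\nabla\nabla h_l,\qquad G_1=\sum_lq_l(h_l-\nabla\nabla h_l),\qquad c_0=\sum_lq_l\nabla h_l. \tag{4.14}
$$

The part of $W$ linear in $h$ is
$$
W_1=\sum_{l\ \rm even}\frac{h_l}{P_l(0)}. \tag{4.15}
$$
It has zero average, and odd multipoles do not enter it. Their effect is decided by the quadratic terms.

We average those terms over $\mathbf n$, using
$$
\langle|\nabla h_l|^2\rangle=\lambda_l\|h_l\|^2,\qquad\langle\operatorname{tr}(\nabla\nabla h_l)^2\rangle=\lambda_l(\lambda_l-1)\|h_l\|^2 .
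$$
Different values of $l$ do not mix, and so
$$
\langle W\rangle=-\sum_l\Big[\frac{\lambda_l}2q_l^2-\frac{2i}\pi\lambda_l^2r_lq_l-\frac8{\pi^2}\lambda_l(\lambda_l-1)r_l^2\Big]\|h_l\|^2 .
$$
Put $\rho_l=\frac12\lambda_l|q_l|^2$ and note that $r_lq_l=(-1)^li\pi/(2\lambda_l)$. We arrive at the sum rule
$$
\boxed{\;\langle W\rangle=\sum_l(-1)^{l+1}w_l\|h_l\|^2,\qquad w_l=\lambda_l-\rho_l-\frac{\lambda_l-1}{\rho_l}=\Big(1-\frac1{\rho_l}\Big)(\lambda_l-1-\rho_l).\;} \tag{4.16}
$$

The first form of $w_l$ shows that $w_l\le\lambda_l$ for all $l$. For odd $l$ we have $|q_l|=(l-1)!!/l!!$, and hence
$$
\rho_1=1,\qquad\rho_3=\frac83,\qquad\frac{\rho_{l+2}}{\rho_l}=\frac{(l+1)(l+3)}{l(l+2)}>1 .
$$
Thus $w_1=0$, as Lorentz invariance requires. For odd $l\ge3$ we have $\frac83\le\rho_l\le\frac29\lambda_l$, so
$$
w_l\ge\frac58\Big(\frac79\lambda_l-1\Big)\ge\frac{125}{24}. \tag{4.17}
$$

### 4.5. Existence of an unstable mode

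Fix $R$, assume $\|h\|_{36}\le R$, and let $\delta>0$ be small. Hölder's inequality gives $\varepsilon\le R^{1/6}\delta^{5/6}$, so
$$
\varepsilon^{5/2}\le R^{5/12}\delta^{25/12}=o(\delta^2). \tag{4.18}
$$

We claim that $W(\mathbf n)\ge5\delta^2$ for some $\mathbf n$. Suppose the contrary. Since $W=W_1+O(\varepsilon^2)$ and $\delta\le\varepsilon$, we then have $W_1\le C\varepsilon^2$ everywhere. As $\langle W_1\rangle=0$, it follows that $\langle|W_1|\rangle\le C\varepsilon^2$. Using $|P_l(0)|\le1$ and $|W_1|\le C\varepsilon$, we get
$$
\|h_{\rm even}\|^2\le\langle W_1^2\rangle\le C\varepsilon^3,\qquad\sum_{l\ \rm even}w_l\|h_l\|^2\le\|h_{\rm even}\|\,\|h\|_2\le C\varepsilon^{5/2}.
$$
Equations (4.16)–(4.18) now give $\langle W\rangle\ge\frac{125}{24}\delta^2-o(\delta^2)>5\delta^2$, which is a contradiction.

Choose such a direction and any $0<\kappa\le\delta$. By (4.10), one of the zeros, say $z_1$, satisfies $\operatorname{Im}z_1\ge\frac3\pi\delta^2-o(\delta^2)$. By (4.12) and (4.18), the exact dispersion equation then has a solution with $\operatorname{Im}z\ge0.9\,\delta^2$.

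It remains to remove the smallness condition on the even part. A nonzero even $h$ is unstable, which is the result of [8]. In our notation, $\operatorname{tr}T(0)=-W_1$ is negative for some $\mathbf n$. For $z=iy$ with small $y>0$, the matrix (4.1) is then real and symmetric, has a negative eigenvalue at $\kappa=0$, and is positive for large $\kappa$. It is therefore singular at some $\kappa>0$.

Now suppose there were a sequence of stable plasmas with $h\ne0$, $\|h\|_{36}\le R$ and $\|h_{\rm odd}\|\to0$. By compactness of the Sobolev embedding, a subsequence converges in $\|\cdot\|_{35}$ to an even function. The limit cannot be zero, by the small-$\delta$ result above. It is therefore unstable. By Hurwitz's theorem, its zero of (4.2) in the upper half-plane persists for nearby $h$, which contradicts the assumed stability.

### 4.6. Final result

Restoring $m$, we have proved the following statement for every theory and state of Sec. 2.

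**Theorem 1.** *For every $R$ there are $\delta_0,\delta_1>0$ with the following properties. Let the rest-frame anisotropy satisfy $\|h\|_{36}\le R$.*

*(a) If $\|h_{\rm odd}\|\le\delta_1$, the gauge boson modes are stable if and only if $h=0$, that is, if and only if $M$ is isotropic in some Lorentz frame.*

*(b) If $0<\|h\|\le\delta_0$, there is a direction in the rest frame along which every wavevector with $0<|\mathbf k|\le m\|h\|$ carries a mode with $\operatorname{Im}\omega\ge0.9\,\|h\|^2|\mathbf k|$.*

We have not tried to optimise the Sobolev index.

As an example, take $h=\eta P_3(v_3)$ with small $\eta>0$ and $\mathbf k$ along the third axis. The two polarisations are degenerate, with $c=0$, $G_0=-\frac{3i\pi}8\eta$ and $G_1=\frac{14}3\eta$. In the unstable band, (4.8) gives
$$
\frac\omega{|\mathbf k|}=-\frac34\eta+\frac{2i}\pi\Big(\frac{19}8\eta^2-\frac{\mathbf k^2}{m^2}\Big)+O(\eta^3). \tag{4.19}
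$$
To leading order, the largest growth rate on this branch is $\frac4\pi(\frac{19}{24})^{3/2}\eta^3m$. The mode propagates, with $|\mathbf k|\sim\eta m$ and $|\operatorname{Re}\omega|\sim\eta^2m$. A weak even anisotropy instead gives purely growing modes with $|\mathbf k|\sim\eta^{1/2}m$ and $\operatorname{Im}\omega\sim\eta^{3/2}m$ [9, 18].

### 4.7. Axially symmetric plasmas

Let $M$ depend only on $v_3$, with no restriction on the size of the anisotropy. Write $M_\pm$ for its values at $v_3=\pm1$, and put $\bar M=\frac12(M_++M_-)$ and $s=\sqrt{1-v_3^2}$.

First take $\mathbf n=\mathbf e_1$ and $z=iy$. The polarisation $\mathbf e_2$ decouples, and the symmetry $v_1\to-v_1$ makes $T_{33}$, $c_3$ and $L$ real. The average of $(iy-x)^{-2}$ around the third axis is $-y(y^2+s^2)^{-3/2}$. Hence, for continuous $g(v_3)$ and $y\to0^+$,
$$
\Big\langle\frac g{(iy-x)^2}\Big\rangle\to-\frac{g(1)+g(-1)}2,\qquad y\Big\langle\frac g{iy-x}\Big\rangle\to0 .
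$$
It follows that $T_{33}\to1-\bar M$, $c_3\to-\frac12(M_+-M_-)$ and $L\to-1-\bar M$.

The determinant of the corresponding block of (4.2) therefore tends to $M_+M_--(1+\kappa^2)^2$ as $y\to0^+$. It tends to $-\infty$ as $y\to\infty$. A purely growing mode thus exists whenever
$$
0<\kappa^2<\sqrt{M_+M_-}-1. \tag{4.20}
$$

Next take $\mathbf n=(\sqrt{1-t^2},0,t)$ and the decoupled polarisation $\mathbf e_2$. Equation (4.4) becomes
$$
T_{22}=z^2+(1-z^2)(z\partial_z+t\partial_t)\Phi .
$$
The function $\Phi(z,t)$ is smooth up to the real axis near $z=t=0$. At that point
$$
\partial_z\Phi=-i\langle M/s\rangle,\qquad\partial_t\Phi=i\langle Mv_3/s\rangle,\qquad\partial_t^2\Phi=-T_{33}=\bar M-1 .
$$
Under boosts along the axis, the pair $(\langle M/s\rangle,\langle Mv_3/s\rangle)$ transforms as a timelike vector. We choose the frame in which its second component vanishes.

Suppose that $\bar M<1$ in this frame, and set $z=t^2\zeta$ and $\kappa^2=\frac12(1-\bar M)t^2$. As $t\to0$,
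$$
t^{-2}\big[\kappa^2(1-z^2)+T_{22}\big]\to-i\langle M/s\rangle\,\zeta-\tfrac12(1-\bar M),
$$
locally uniformly for $\operatorname{Im}\zeta>0$. The limit has a zero in that half-plane, so Hurwitz's theorem gives an unstable mode. Combining the two cases, we obtain the following.

**Theorem 2.** *A smooth, stable, axially symmetric plasma satisfies, in the frame where $\langle Mv_3/s\rangle=0$,*
$$
\sqrt{M_+M_-}\le1\le\tfrac12(M_++M_-). \tag{4.21}
$$
*The left inequality holds in every frame moving along the axis.*

For example, consider a mixture of isotropic plasmas with weights $\alpha_j>0$, $\sum_j\alpha_j=1$, and collinear velocities $\beta_j$. Then $M_\pm=\sum_j\alpha_j\frac{1\pm\beta_j}{1\mp\beta_j}$. By the Cauchy–Schwarz inequality, $M_+M_->1$ unless all the velocities coincide, so every other such mixture is unstable. For two components this is the familiar filamentation instability [19].

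## 5. Spectrum of fermion collective modes

### 5.1. Dispersion equation

For $N$ Weyl fermions, (3.8) gives the dispersion equation $\det K=0$, with the $2N\times2N$ matrix
$$
K(\omega)=\omega-\boldsymbol\sigma\cdot\mathbf k-\Big\langle\frac{\nu\,(1-\boldsymbol\sigma\cdot\mathbf v)}{\omega-\mathbf k\cdot\mathbf v}\Big\rangle. \tag{5.1}
$$
We work with the matrix rather than its determinant. The numerator is a tensor product of positive semidefinite matrices, so $K$ has the standard positivity property of a Herglotz function:
$$
\frac{K-K^\dagger}{2i\operatorname{Im}\omega}=1+\Big\langle\frac{\nu\,(1-\boldsymbol\sigma\cdot\mathbf v)}{|\omega-\mathbf k\cdot\mathbf v|^2}\Big\rangle\ge1. \tag{5.2}
$$
Hence $K$ is invertible off the real axis, and $\|K^{-1}\|\le1/|\operatorname{Im}\omega|$.

### 5.2. Number of modes

Let $\nu$ be smooth and positive definite, and let $\kappa=|\mathbf k|>0$. For $\omega>\kappa$ the matrix $K$ is Hermitian and $\partial_\omega K\ge1$. Its eigenvalues therefore increase strictly to $+\infty$.

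In the basis $\boldsymbol\sigma\cdot\mathbf n=\pm1$, the diagonal blocks are
$$
K_{\pm\pm}=\omega\mp\kappa-\Big\langle\frac{\nu\,(1\mp x)}{\omega-\kappa x}\Big\rangle .
$$
As $\omega\to\kappa^+$, the block $K_{++}$ tends to $-\langle\nu\rangle/\kappa$, and all eigenvalues of $K_{--}$ tend to $-\infty$. The off-diagonal blocks stay bounded, because $\sqrt{1-x^2}/(1-x)$ is integrable. Thus $K$ is negative definite just above the light cone, and each of its $2N$ eigenvalues crosses zero exactly once. The region $\omega<-\kappa$ is treated in the same way, with the blocks interchanged and the signs reversed.

For $|\omega|<\kappa$, choose $\nu_0>0$ with $\nu\ge\nu_0$. Then
$$
\frac{K-K^\dagger}{2i}\Big|_{\omega+i0}\ge\frac{\pi\nu_0}{2\kappa}\Big(1-\frac\omega\kappa\,\boldsymbol\sigma\cdot\mathbf n\Big)>0,
$$
so there is no spacelike mode.

### 5.3. Final result

**Theorem 3.** *For every theory and state of Sec. 2, all solutions of the fermion dispersion equation on the physical sheet are real. If $\nu$ is smooth and positive definite, then for each $\mathbf k\ne0$ there are exactly $2N$ modes with $\omega>|\mathbf k|$, exactly $2N$ with $\omega<-|\mathbf k|$, and none with $|\omega|<|\mathbf k|$, counted with multiplicity.*

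The theorem covers quarks and gauginos alike. Its proof uses the non-negativity of the occupation numbers but not the Pauli bound.

The stability persists in a soft gauge field, including one that grows through the instabilities of Sec. 4. With the auxiliary fields $\chi_{\mathbf v}$ of [20], the gauge-covariant form of (5.1) is
$$
i\sigma^\mu D_\mu\psi=\langle\nu(1-\boldsymbol\sigma\cdot\mathbf v)\chi_{\mathbf v}\rangle,\qquad iv^\mu D_\mu\chi_{\mathbf v}=\psi .
$$
Since $\nu$ commutes with the gauge generators, the two non-negative terms in
$$
\int d^3x\,\Big[\psi^\dagger\psi+\big\langle\chi_{\mathbf v}^\dagger\,\nu(1-\boldsymbol\sigma\cdot\mathbf v)\,\chi_{\mathbf v}\big\rangle\Big]
$$
have time derivatives $\pm2\operatorname{Im}\int d^3x\,\psi^\dagger\langle\nu(1-\boldsymbol\sigma\cdot\mathbf v)\chi_{\mathbf v}\rangle$. Their sum is conserved, so the norm of $\psi$ stays bounded.

## 6. Spectrum of scalar collective modes

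Scalar modes obey $\det(\omega^2-\mathbf k^2-\mu^2)=0$, so they are stable exactly when $\mu^2\ge0$. Only the quartic term in (3.6) can violate this. In nonsupersymmetric theories it may do so even in equilibrium [5].

In a supersymmetric theory the potential is $\frac12\sum_\alpha u_\alpha^2$. The real quadratic forms $u_\alpha(\phi)$ are the $D$-terms and, up to normalisation, the real and imaginary parts of the $F$-terms. If a bar denotes the average over hard fields, the quartic contribution to $\mu^2_{AB}$ is
$$
\sum_\alpha\Big(\overline{\partial_Au_\alpha\,\partial_Bu_\alpha}+\overline{u_\alpha}\;\partial_A\partial_Bu_\alpha\Big). \tag{6.1}
$$
The first term is positive semidefinite. The second is the mass shift from auxiliary fields mentioned in [7]. The $u_\alpha$ transform in the adjoint and matter representations. Gauge invariance of the state therefore forces $\overline{u_\alpha}=0$ unless these representations contain a singlet.

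**Theorem 4.** *In a supersymmetric theory with a semisimple gauge group and no singlet chiral multiplet, the scalar modes are stable in every state of Sec. 2.*

This includes $\mathcal N=4$ super Yang-Mills and supersymmetric QCD. The hypothesis cannot be dropped. Consider a neutral, unpolarised SUSY QED plasma in which antiparticles are distributed like particles, and left and right selectrons have distributions $f_L$ and $f_R$. The potential is $\frac{e^2}2(|\phi_L|^2-|\phi_R|^2)^2$, and (3.6) gives
$$
\mu_L^2=e^2\int_{\mathbf p}\big(2f_\gamma+2f_{\tilde\gamma}+2f_e+3f_L-f_R\big). \tag{6.2}
$$
For $f_L=f_R$ this is the positive mass of [1]. If right selectrons dominate, $\mu_L^2$ is negative and the left selectron field grows, even when all distributions are isotropic. This cannot happen in scalar QED with one charged scalar and a non-negative quartic coupling.

## 7. Conclusions

The universal hard-loop self-energies found for six theories in [1, 2] hold for the whole class (2.1), with arbitrary flavour structure and without reflection symmetry. Their form largely decides the question of stability.

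Fermion modes never grow, and for a smooth positive weight their number does not depend on the anisotropy. Scalar modes are protected by supersymmetry when there are no singlets. In SUSY QED they can grow, which is a qualitative difference from its nonsupersymmetric counterparts.

For gauge bosons, the sum rule (4.16) shows that every small odd multipole beyond the dipole destabilises the plasma. The criterion of [8] thereby extends to a neighbourhood of the whole smooth reflection-symmetric class, with isotropy replaced by isotropy in some frame. For weak odd anisotropy the growth is slow, and it is physically relevant only if the coupling is small enough for collisions to be slower still.

We have not proved the criterion for arbitrarily large odd anisotropy. In that regime Theorem 2 gives only necessary conditions for stability, and only with axial symmetry. We conjecture that (4.6) exhausts the smooth stable weights.

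## Appendix. Frame independence of stability

That stability is frame independent in causal theories is known [21]. We give a direct proof for (3.7), following Gårding's argument for hyperbolic polynomials [22].

Consider the tube in which $\operatorname{Im}k$ lies in the open forward light cone. There $k\cdot v\ne0$ and $k^2\ne0$, so
$$
\Delta(k)=\det\big(\delta^\mu_\nu-\Pi^\mu{}_\nu/k^2\big)
$$
is a holomorphic Lorentz scalar. Because $\Pi$ is transverse, $\Delta$ vanishes exactly when the wave equation has a solution that is not pure gauge. It suffices to show that stability in one frame implies $\Delta\ne0$ in the whole tube.

Let $u=(1,\mathbf 0)$ be that frame. Take a real four-vector $q$, a future timelike vector $b$ and $t>0$. Consider $\Delta(q+itu+\zeta b)$ for $\operatorname{Im}\zeta\ge0$. By the assumed stability, it has no zeros at real $\zeta$.

For $\beta>0$ we have $|it+\zeta\beta|^2\ge t^2+\beta^2|\zeta|^2$. We apply this with $\beta=b\cdot v$, and to both factors in $(itu+\zeta b)^2=\prod_\pm[it+\zeta(b^0\pm|\mathbf b|)]$. It shows that $\Pi$ stays bounded and $|k^2|\to\infty$ as $t+|\zeta|\to\infty$. Hence $\Delta\to1$ in this limit.

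As $t$ varies, zeros can therefore neither cross the real $\zeta$ axis nor arrive from infinity. There are none for large $t$, so there are none for any $t>0$. Setting $\zeta=i$ covers every point of the tube.

## Bibliography

1. A. Czajka, *Supersymmetric plasma systems and their nonsupersymmetric counterparts*, Ph.D. thesis, arXiv:1601.08215.
2. A. Czajka and St. Mrówczyński, Phys. Rev. D **91**, 025013 (2015).
3. E. Braaten and R. D. Pisarski, Phys. Rev. D **45**, R1827 (1992).
4. St. Mrówczyński and M. H. Thoma, Phys. Rev. D **62**, 036011 (2000); St. Mrówczyński, A. Rebhan and M. Strickland, Phys. Rev. D **70**, 025004 (2004).
5. S. Weinberg, Phys. Rev. D **9**, 3357 (1974); H. A. Weldon, Phys. Rev. D **26**, 2789 (1982).
6. A. Ekstedt, *Two-loop hard thermal loops for any model*, arXiv:2302.04894.
7. S. Caron-Huot, *On supersymmetry at finite temperature*, arXiv:0808.0155.
8. P. Arnold, J. Lenaghan and G. D. Moore, JHEP **08**, 002 (2003).
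9. P. Romatschke and M. Strickland, Phys. Rev. D **68**, 036004 (2003).
10. M. E. Carrington, K. Deja and St. Mrówczyński, Phys. Rev. C **90**, 034913 (2014).
11. M. E. Carrington, B. M. Forster and S. Makar, *Collective modes in anisotropic systems*, arXiv:2107.08229.
12. St. Mrówczyński, Phys. Rev. D **65**, 117501 (2002).
13. B. Schenke and M. Strickland, *Fermionic collective modes of an anisotropic quark-gluon plasma*, arXiv:hep-ph/0606160.
14. St. Mrówczyński, *Instabilities driven equilibration of the quark-gluon plasma*, arXiv:hep-ph/0511052.
15. G. Barton, Ann. Phys. **200**, 271 (1990); J. Frenkel and J. C. Taylor, Nucl. Phys. B **374**, 156 (1992).
16. P. V. Landshoff and A. Rebhan, Nucl. Phys. B **383**, 607 (1992).
17. A. Douady and C. J. Earle, Acta Math. **157**, 23 (1986).
18. A. Kurkela and G. D. Moore, *Thermalization in weakly coupled nonabelian plasmas*, arXiv:1107.5050.
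19. A. Bret, L. Gremillet and M. E. Dieckmann, Phys. Plasmas **17**, 120501 (2010).
20. J.-P. Blaizot and E. Iancu, Phys. Rep. **359**, 355 (2002).
21. L. Gavassino, Phys. Rev. X **12**, 041001 (2022).
22. L. Gårding, Acta Math. **85**, 1 (1951).
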